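\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openq}[theorem]{Open Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\adpt}{\textnormal{adpt}}
\newcommand{\non}{\textnormal{non}}
\newcommand{\race}{\textnormal{\textsc{race}}}
\newcommand{\comb}{\textnormal{\textsc{comb}}}

\title{The Optimal Query Complexity of Randomized Maximum Selection\\ with Adaptive Adversarial Comparators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider selecting the largest of $n$ numbers with a comparator that is correct on numbers more than $1$ apart, and is otherwise controlled by an adaptive adversary. Acharya, Falahatgar, Jafarpour, Orlitsky, and Suresh showed that $\cO(n\log(1/\epsilon))$ comparisons suffice to come within $2$ of the maximum with probability $1-\epsilon$. We show that the query complexity of this problem is $\Theta(n\log(1/\epsilon))$ for every $2^{-n^{1/3}}\le\epsilon\le1/2$.

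The main step is a lower bound. It applies to the expected number of comparisons, and to every approximation guarantee better than $3$. We also give a short algorithm that never uses more than $3n\lceil\log_2(1/\epsilon)\rceil$ comparisons, lowering the previous constant from $177$ to $3$.

It follows that polynomially small error probability costs $\Theta(n\log n)$ comparisons for a $2$-approximation, although $\cO(n)$ are known to suffice for a $3$-approximation. Extending our lower bound to $\log(1/\epsilon)=\omega(n^{1/3})$ would improve the $\Omega(n^{4/3})$ deterministic lower bound for finding a king in a tournament.
\end{abstract}

\section{Introduction}
\subsection{General background and motivation}
Comparisons between nearly equal quantities are often unreliable. A person may be unable to tell two similar stimuli apart, and a statistical test may prefer the slightly worse of two hypotheses. Ajtai, Feldman, Hassidim, and Nelson~\cite{AFHN15} modeled this by a comparator that must be correct when two values differ by more than a threshold, and may answer arbitrarily when they do not. The exact maximum cannot be identified in this model. The natural goal is an item within two thresholds of it, which is the best that can be guaranteed.

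The cost of this goal depends on when the adversary chooses its answers. If it fixes them in advance, randomized quick-select always succeeds and uses fewer than $2n$ comparisons in expectation~\cite{AFJOS16}. If it chooses them as the algorithm runs, it can make every pivot lose, and quick-select becomes quadratic. The main theorem of Acharya et al.~\cite{AFJOS16} overcomes this adaptive adversary with $\cO(n\log(1/\epsilon))$ comparisons and error probability $\epsilon$.

\subsection{The cost of confidence}
Is the factor $\log(1/\epsilon)$ necessary? It is necessary when each comparison errs independently with constant probability~\cite{FRPU94}, because the maximum may then lose to any opponent. In the present model the maximum can lose only to items close to it, and two known results suggest that the factor might be removable. It is absent against the non-adaptive adversary. And if we accept an item within three thresholds of the maximum, then $\cO(n)$ comparisons achieve polynomially small error probability even against the adaptive adversary~\cite{AFHN15}.

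We show that the factor is nevertheless necessary. The difficulty is that even an adaptive adversary must fix the \emph{values} before the algorithm starts. The known superlinear lower bounds for deterministic algorithms choose the values after the algorithm has stopped. We construct a randomized comparator for which suitable values can be guessed in advance with probability $2^{-\cO(d)}$, where $d$ is the average number of comparisons per item.

\subsection{Organization}
Section~\ref{sec:notation} describes the model, and Section~\ref{sec:results} states the main theorem and compares it with earlier work. Section~\ref{sec:simple} contains a linear lower bound and the connection to kings. The algorithms are in Section~\ref{sec:algorithms}, and the main lower bound is in Section~\ref{sec:lower}.

\section{Notations and Preliminaries}
\label{sec:notation}
We use the model of~\cite{AFJOS16}. Items $1,\ldots,n$ have unknown real values $x_1,\ldots,x_n$, fixed before the algorithm starts, and $x^*=\max_i x_i$. A \emph{query} names two distinct items, and the comparator declares that one of them \emph{beats} the other. The answer is \emph{legal} if the winner's value is at least the loser's value minus $1$. Comparators may give only legal answers. A \emph{non-adaptive} comparator fixes the winner of every pair in advance. An \emph{adaptive} comparator may base each answer on all queries so far, but does not see the algorithm's future random choices.

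An item is a \emph{$t$-approximation} if its value is at least $x^*-t$. For a randomized algorithm $\cA$, let $q_n^{\cA,\adpt}$ be its expected number of queries, and let $\cE_n^{\cA,\adpt}(t)$ be the probability that its output is not a $t$-approximation. Each is taken in the worst case over values and adaptive comparators. The superscript ``non'' refers to non-adaptive comparators. We study
\[
 q_n^*(t,\epsilon)=\inf\left\{q_n^{\cA,\adpt}:\ \cE_n^{\cA,\adpt}(t)\le\epsilon\right\}.
\]
By averaging, both worst-case guarantees continue to hold when the values and the comparator are drawn at random, independently of the algorithm's coins. Logarithms are to base $2$.

\section{Previous and new results}
\label{sec:results}
For $t<2$, even comparing all pairs leaves a constant error probability~\cite{AFJOS16}. For $t=2$, deterministic algorithms need $\Omega(n^{4/3})$ queries, and $\cO(n^{3/2})$ suffice~\cite{SSW03,AFHN15}. The randomized algorithm $\comb$ of~\cite{AFJOS16} gives $q_n^*(2,\epsilon)\le177\,n\log(1/\epsilon)$. The $\Theta(n\log(1/\epsilon))$ in the abstract of that paper describes the cost of $\comb$, and no matching lower bound for the problem is proved there. For $t=3$, Ajtai et al.~\cite{AFHN15} showed that $q_n^*(3,n^{-c})=\cO(n)$ for each constant $c$.

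Later work treated algorithms with few rounds~\cite{GKK20}, applications to clustering~\cite{AGS21}, and sorting and general selection~\cite{Tre23}. We know of no earlier superlinear lower bound for randomized maximum selection with polynomially small error probability and unrestricted rounds.

Our main result determines the query complexity up to a constant factor.

\begin{theorem}
\label{thm:main}
For all $2\le t<3$, $n\ge3$, and $0<\epsilon\le\frac12$,
\[
 \frac{n}{816}\,\min\left\{\log\tfrac1\epsilon,\ n^{1/3}\right\}
 \ \le\ q_n^*(t,\epsilon)\ \le\ 3n\left\lceil\log\tfrac1\epsilon\right\rceil .
\]
In particular, $q_n^*(t,\epsilon)=\Theta(n\log\frac1\epsilon)$ throughout the range $2^{-n^{1/3}}\le\epsilon\le\frac12$. If $\log\frac1\epsilon\to\infty$ and $\log\frac1\epsilon=o(n^{1/3})$, then for large $n$ the constant $816$ can be replaced by $22$.
\end{theorem}

The upper bound holds in every execution. The lower bound holds for the expected number of queries, and uses only the values $0,1,2,3$. Taking $\epsilon=n^{-c}$ shows that the linear-query guarantee of~\cite{AFHN15} cannot be obtained for any $t<3$.

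The restriction $t<3$ is necessary for smaller error probabilities as well: Theorem~\ref{thm:three} finds a $3$-approximation with $\cO(n\sqrt{\log(1/\epsilon)})$ queries. For $\epsilon$ below the stated range our bounds do not match, and Section~\ref{sec:kings} explains the obstacle. Table~\ref{tab:results} collects the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
source & adversary & approximation & error & queries\\ \hline
quick-select~\cite{AFJOS16} & non-adaptive & $2$ & $0$ & $<2n$\\ \hline
$\comb$~\cite{AFJOS16} & adaptive & $2$ & $\epsilon$ & $\le177\,n\log\frac1\epsilon$\\ \hline
sampled tournament~\cite{AFHN15} & adaptive & $3$ & $n^{-c}$ & $\cO(n)$\\ \hline
$\race$, Theorem~\ref{thm:race} & adaptive & $2$ & $\epsilon$ & $\le3n\lceil\log\frac1\epsilon\rceil$\\ \hline
lower bound, Theorem~\ref{thm:main} & adaptive & any $t<3$ & $\epsilon\ge2^{-n^{1/3}}$ & $\Omega(n\log\frac1\epsilon)$\\ \hline
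Theorem~\ref{thm:three} & adaptive & $3$ & $\epsilon\ge2^{-n}$ & $\cO\big(n(\log\frac1\epsilon)^{1/2}\big)$\\ \hline
\end{tabular}
\caption{Bounds for randomized maximum selection}
\label{tab:results}
\end{table}

\section{Simple results}
\label{sec:simple}
\subsection{A linear lower bound}
When $\epsilon$ is a constant, the following standard argument is all we need.

\begin{lemma}
\label{lem:linear}
For $t<3$, $n\ge3$, and $\epsilon\le\frac12$, we have $q_n^*(t,\epsilon)\ge n/12$.
\end{lemma}
\begin{proof}
Let $\cA$ have error at most $\epsilon$ and let $q=q_n^{\cA,\adpt}$. Run $\cA$ with all values $0$, letting the smaller index win every query. A uniformly random item is neither queried nor output with probability at least $1-(2q+1)/n$. In that event, raising its value to $3$ and letting it win its queries leaves the run unchanged and makes the output wrong. Hence $1-(2q+1)/n\le\frac12$, and $q\ge(n-2)/4\ge n/12$.
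\end{proof}

\subsection{Kings and very small error probabilities}
\label{sec:kings}
A \emph{king} of a tournament is a vertex that reaches every other vertex by a path of length at most two. Let $K(n)$ be the number of edge queries a deterministic algorithm needs to find one. This problem is equivalent to deterministic $2$-approximation~\cite{AFHN15}, so
\[
 q_n^*(2,\epsilon)\le K(n)\qquad\text{for every }\epsilon.
\]
The best published lower bound we know is $K(n)=\Omega(n^{4/3})$, from 2003~\cite{SSW03}; see~\cite{ILM26} for a recent account. Theorem~\ref{thm:main} reaches this bound already at $\epsilon=2^{-n^{1/3}}$, and for randomized algorithms. A lower bound of $\Omega(n\log\frac1\epsilon)$ at any $\log\frac1\epsilon=\omega(n^{1/3})$ would imply $K(n)=\omega(n^{4/3})$.

\section{Algorithms}
\label{sec:algorithms}
Fix an item $i^*$ of value $x^*$, and let $\cX^*=\{i:x_i\ge x^*-1\}$. Only members of $\cX^*$ can beat $i^*$.

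\subsection{Racing pivots against pairings}
The algorithm $\comb$ of~\cite{AFJOS16} rests on a dichotomy. If $\cX^*$ is a large fraction of the remaining items, a random pivot is likely to belong to it, and then only $2$-approximations survive. If it is a small fraction, $i^*$ is likely to win a random pairing. We use the same two operations, but perform one of each in every round and count losses over the entire run. This removes the need to decide which case holds.

\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textbf{Algorithm} $\race$\\[2pt]
\textbf{input:} a set $\cX$ of items, $\epsilon$\\
\hspace*{1.5em}let $\ell=\lceil\log\frac1\epsilon\rceil$; no item has any strikes\\
\hspace*{1.5em}\textbf{while} $|\cX|>1$\\
\hspace*{3em}choose a uniformly random pivot $p\in\cX$\\
\hspace*{3em}independently, choose a uniformly random set of $\lfloor|\cX|/2\rfloor$ disjoint pairs in $\cX$\\
\hspace*{3em}compare each of these pairs, and give its loser one strike\\
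\hspace*{3em}compare $p$ with every other item of $\cX$\\
\hspace*{3em}let $\cY$ be the items that beat $p$ in the last step and have fewer than $\ell$ strikes\\
\hspace*{3em}\textbf{if} $\cY\ne\emptyset$ \textbf{then} $\cX\leftarrow\cY$ \textbf{else} $\cX\leftarrow\{p\}$\\
\hspace*{1.5em}\textbf{end while}\\
\textbf{output:} the item in $\cX$
}}
\end{center}

\begin{theorem}
\label{thm:race}
For $0<\epsilon\le\frac12$, $\race$ never makes more than $3n\lceil\log\frac1\epsilon\rceil$ queries, and $\cE_n^{\race,\adpt}(2)\le\epsilon$. Moreover, $q_n^{\race,\non}\le3n$ for every $\epsilon$.
\end{theorem}
\begin{proof}
A round with $k$ items makes $k-1+\lfloor k/2\rfloor\le3\lfloor k/2\rfloor$ queries and hands out $\lfloor k/2\rfloor$ strikes. No item receives more than $\ell$ strikes, so there are at most $3n\ell$ queries in total.

Against a non-adaptive comparator, the pivot is beaten by $(k-1)/2$ items on average. The sizes of all rounds therefore sum to at most $2n$ in expectation, and the expected number of queries is at most $3n$.

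We now bound the error. Call a round a \emph{hit} if its pivot lies in $\cX^*$. The pivot of a hit, and all items that beat it, are $2$-approximations. So the output is correct if there is ever a hit. Before the first hit $i^*$ beats every pivot, and can be removed only by strikes. Thus an error requires that there be no hit and that $i^*$ receive $\ell$ strikes.

Let $Z_j=0$ if one of the first $j$ rounds is a hit. Otherwise let $Z_j=2^r$, where $r$ is the number of strikes of $i^*$ after round $j$. Keep $Z_j$ constant after the algorithm stops. Condition on the first $j$ rounds, and suppose that round $j+1$ has $k$ items, a fraction $\alpha$ of which lie in $\cX^*$. The round is not a hit with probability $1-\alpha$. Independently, if $i^*$ is still present, it is paired with a member of $\cX^*$ with probability at most $(\alpha k-1)/(k-1)\le\alpha$. Only such a pairing can give it a strike. Whatever the comparator does, the conditional expectation of $Z_{j+1}$ is therefore at most
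\[
 (1-\alpha)(1+\alpha)Z_j\le Z_j .
\]
There are fewer than $n$ rounds and $Z_0=1$. By Markov's inequality, the error probability is at most $\Pr(Z_n\ge2^\ell)\le2^{-\ell}\le\epsilon$.
\end{proof}

\subsection{A faster 3-approximation}
If one more unit of error is allowed, we can first pass deterministically to a small set that meets $\cX^*$. Such sets were used in~\cite{AFHN15}, and the greedy construction below is essentially that of~\cite{BJRS22}.

\begin{theorem}
\label{thm:three}
If $1\le\ell=\lceil\log\frac1\epsilon\rceil\le n$, then $q_n^*(3,\epsilon)\le11\,n\lceil\sqrt\ell\,\rceil$.
\end{theorem}
\begin{proof}
Let $d=\lceil\sqrt\ell\,\rceil$. Insert the items one at a time into a pool, comparing each new item with all current members. Whenever the pool reaches size $2d$, some member has beaten at least $d$ others in it. Move that member to a set $\cY$ and discard $d$ of the members it beat. At the end, add the remaining pool to $\cY$.

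This takes at most $2dn$ queries, and $|\cY|\le n/d+2d$. The set $\cY$ contains $i^*$ or an item that beat it. Running $\race$ on $\cY$ thus gives a $3$-approximation with probability at least $1-\epsilon$, using at most $3\ell(n/d+2d)\le9dn$ further queries.
\end{proof}

\section{Lower bound against the adaptive adversary}
\label{sec:lower}
Fix $t<3$ and an algorithm $\cA$ with $q=q_n^{\cA,\adpt}<\infty$. Fix integers $D\ge1$ and $M\ge\max\{D,2\}$. We will eventually take $D$ of order $\log\frac1\epsilon$ and $M$ of order $D^2$.

Here is the plan. We want the output $y$ to have value $0$, and a little-examined item $w$ to have value $3$. For this, all items that beat $w$ should have value $2$, and none of the items that $y$ beat should. We can afford to guess the values of $\cO(D)$ items, but $y$ may have beaten many more than that. We design a comparator for which only the first $D$ comparisons of $y$ require guessing. Its next wins come from coin tosses, which the adversary can secretly tie to the values. Its remaining wins are confined to a class of items that contains no item of value $2$.

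Two ingredients are borrowed. Favoring items that have taken part in few comparisons adapts the deterministic adversary of~\cite{SSW03,AFHN15}, which favors items with few wins. The cyclic rule on three classes comes from the three-item example in~\cite{AFHN15,AFJOS16}.

\subsection{A comparator for equal values}
\label{sec:basic}
We first define a randomized comparator $\cC_0$ that ignores the values. It is legal when all values are equal, so $\cA$ makes at most $q$ queries against it in expectation. A repeated query receives its earlier answer and has no other effect. A query on a new pair is called a \emph{match}.

Each item $v$ has a \emph{color} $c(v)=v\bmod3$ and a \emph{target} $a(v)\in\ZZ_3$. The targets are independent and uniform. When we say that $v$ \emph{decides} its match against $z$, we mean that $v$ wins if $a(v)=c(z)$ and loses otherwise.

An item is \emph{heavy} if it has played at least $M$ matches, or has been \emph{promoted} as described below. An item that is not heavy is \emph{light} if it has played fewer than $D$ matches, and \emph{medium} otherwise. A match is answered according to the status of its two players just before it.

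\begin{enumerate}
\item If neither player is light and at least one is heavy, a heavy player decides the match. If both are heavy, the one with the smaller index decides.
\item Otherwise, one player is chosen to \emph{lead}.
\begin{enumerate}
\item If exactly one player is light, it leads.
\item If both are light and their colors are $j$ and $j+1$ in $\ZZ_3$, the player of color $j$ leads. If both are light and their colors are equal, the smaller index leads.
\item If both are medium, a fair coin chooses the leader. We call this a \emph{coin match}.
\end{enumerate}
A \emph{promotion coin} is then tossed, which shows $1$ with probability $1/M$. If it shows $0$, the leader wins. If it shows $1$, the leader is promoted and decides the match.
\end{enumerate}

Heavy items never lead and never play coin matches. Hence an item leads at most $M$ times and plays at most $M$ coin matches. It leads at most $D$ times outside coin matches, since it must then be light.

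Let $y$ be the output of $\cA$, and let $H$ be the set of items that are heavy at the end. The \emph{record} $\tau$ of a run consists of the algorithm's random seed, all queries and answers, the outcomes of all the comparator's coins, and the targets of the items in $H\cup\{y\}$. The run does not depend on any other targets.

Let $N$ be the set of items against which $y$ led, and let $I_w$ be the set of items that beat $w$. Call an item $w\ne y$ a \emph{witness} if
\[
 w\text{ is light at the end},\qquad c(w)+1=a(y),\qquad I_w\cap\big(H\cup N\cup\{y\}\big)=\emptyset .
\]
The record determines which items are witnesses. The next lemma shows that there are many.

\begin{lemma}
\label{lem:witness}
Every witness $w$ satisfies $|I_w|\le D$, and $c(z)\ne a(y)$ for all $z\in I_w$. The number $W$ of witnesses satisfies
\[
 \EE[W]\ \ge\ \frac n3-\frac{2q}{D}-\frac{4Dq}{M}-3DM .
\]
\end{lemma}
\begin{proof}
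Suppose $w$ is light at the end and $z$ beat $w$. Since $w$ was light throughout, rule 2 applied to this match. Since $w$ was never promoted, it won every match it led. So $z$ led, and this can only have happened by rule 2(b).

This has two consequences. First, $c(z)\in\{c(w),c(w)-1\}$, which gives $c(z)\ne a(y)$ when $w$ is a witness. The bound on $|I_w|$ holds because $w$ played fewer than $D$ matches. Second, $z$ was light when it beat $w$. Therefore any one item beats at most $D$ items that are light at the end.

Let $Q$ be the number of matches and $P$ the number of promotions. Given the past, each match causes a promotion with probability at most $1/M$, so $\EE[P]\le q/M$. At least $n/3-2$ items other than $y$ have color $a(y)-1$. At most $2Q/D+P$ items are not light at the end. Finally, $|H|\le2Q/M+P$ and $|N|\le M$. Thus
\[
 W\ \ge\ \frac n3-2-\left(\frac{2Q}{D}+P\right)-D\left(\frac{2Q}{M}+P+M+1\right).
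\]
Take expectations, and use $3D+1\le4D$ and $D+2\le2DM$.
\end{proof}

\subsection{Tossing some coins in advance}
We now implement the same comparator in a second way, denoted $\cC_1$. Before the run, draw three bits for each item $v$, independently of each other and of the targets:
\[
 \Pr(s(v)=1)=\frac1{6M^2},\qquad \Pr(b(v)=1)=\frac12,\qquad \Pr(m(v)=1)=\frac1M .
\]
Call $v$ \emph{special} if $s(v)=1$. The comparator $\cC_1$ follows the rules of $\cC_0$, except that it replaces certain coins by these bits.
\begin{itemize}
\item Suppose that in a coin match exactly one player is special, and the other player $z$ has not previously played a coin match against a special item. Then $z$ leads if and only if $b(z)=1$. We say that $b(z)$ is \emph{spent}.
\item The first time an item $v$ leads against an item $z$ with $b(z)=1$, its promotion coin is $m(v)$. We say that $m(v)$ is \emph{spent}.
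\end{itemize}
All other coins are tossed afresh. Each bit is spent at most once.

The purpose of $m(v)$ is to make certain answers impossible, however $\cA$ behaves.

\begin{lemma}
\label{lem:forced}
Suppose $b(z)=1$, $m(v)=1$, $a(z)=c(v)$, and $a(v)\ne c(z)$. Then $\cC_1$ never declares that $v$ beats $z$.
\end{lemma}
\begin{proof}
If either player decides their match, then $z$ wins, by the two conditions on the targets. So $v$ can win only by leading without being promoted. But $v$ is promoted the first time it leads against an item whose bit $b$ equals $1$, and it never leads again.
\end{proof}

Next we show that the replacements are invisible in the record, and we describe the hidden variables exactly.

\begin{lemma}
\label{lem:posterior}
The record has the same distribution under $\cC_1$ as under $\cC_0$. Under $\cC_1$, the conditional distribution of $(s,b,m,a)$ given a record $\tau$ is generated by the following steps.
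\begin{enumerate}
\item[(i)] Draw $s$ from its original distribution.
\item[(ii)] The pair $(\tau,s)$ determines which bits $b(v)$ are spent, and their values. Draw the other bits $b(v)$ independently from their original distribution.
\item[(iii)] The pair $(\tau,b)$ determines which bits $m(v)$ are spent, and their values. Draw the other bits $m(v)$ independently from their original distribution.
\item[(iv)] Draw the targets outside $H\cup\{y\}$ independently and uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on the seed of $\cA$. Let $\tau$ be the record of a finite run, and let $p_0(\tau)$ be its probability under $\cC_0$. This is the product of the probabilities of the recorded coin outcomes and the recorded targets.

The record lists all coin matches and all leaders, in order. So $(\tau,s)$ determines the set $B$ of items whose bit $b$ is spent, and $(\tau,b)$ determines the set $V$ of items whose bit $m$ is spent. Say that $(s,b,m,a)$ \emph{agrees} with $\tau$ if the spent bits give the recorded coin outcomes and $a$ has the recorded values on $H\cup\{y\}$.

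Under $\cC_1$, the record is $\tau$ exactly when $(s,b,m,a)$ agrees with $\tau$ and all fresh coins have their recorded outcomes. Every spent bit replaces exactly one coin, and gives the recorded outcome with the same probability as that coin. Write $\pi$ for the original probabilities of the hidden variables. For a tuple that agrees with $\tau$, we obtain
\[
 \Pr(\tau,s,b,m,a)
 =p_0(\tau)\,\pi(s)\prod_{v\notin B}\pi(b(v))\prod_{v\notin V}\pi(m(v))\prod_{v\notin H\cup\{y\}}\frac13 .
\]
Other tuples have probability $0$. Summing over $a$, then $m$, then $b$, and then $s$ gives $\Pr(\tau)=p_0(\tau)$. These probabilities sum to $1$, because $\cA$ halts almost surely against $\cC_0$. Dividing by $p_0(\tau)$ gives the distribution (i)--(iv).
\end{proof}

For a witness $w$, let $G_w$ be the event that
\[
 m(y)=1,\qquad\text{and}\qquad b(z)=1\ \text{ and }\ a(z)=c(y)\ \text{ for all }z\in I_w .
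\]
The key point is that the probability of this event is exponentially small only in $D$, although $y$ may have won far more than $D$ matches.

\begin{lemma}
\label{lem:event}
Under $\cC_1$, for every record $\tau$ and every witness $w$ of $\tau$,
\[
 \Pr(G_w\mid\tau)\ \ge\ \frac{12^{-D}}{12M^3}.
\]
\end{lemma}
\begin{proof}
We follow the four steps of Lemma~\ref{lem:posterior}. Let $R=N\cup I_w$. This is a disjoint union, it does not contain $y$, and $|R|\le M+D\le2M$.

(i) Let $S$ consist of the items other than $y$ that belong to $R$ or played a coin match against a member of $R$. Then $|S|\le2M(M+1)\le3M^2$. With probability at least
\[
 \frac1{6M^2}\left(1-\frac{3M^2}{6M^2}\right)=\frac1{12M^2},
\]
the item $y$ is special and no item of $S$ is special. Condition on any such $s$.

(ii) An item $z\in R$ is not special, and the only special item it can have met in a coin match is $y$. Hence $b(z)$ is spent exactly when $z$ and $y$ played a coin match. In that case $b(z)=0$ if $y$ led, and $b(z)=1$ otherwise. So the spent bits in $N$ are all $0$, and the spent bits in $I_w$ are all $1$.

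At most $D$ bits in $N$ are unspent, since $y$ led at most $D$ times outside coin matches. At most $D$ bits in $I_w$ are unspent. Therefore, with probability at least $4^{-D}$, we have $b=0$ on all of $N$ and $b=1$ on all of $I_w$. Condition on any such $b$.

(iii) Now $y$ never led against an item whose bit $b$ equals $1$. So $m(y)$ is unspent, and it equals $1$ with probability $1/M$.

(iv) The set $I_w$ is disjoint from $H\cup\{y\}$. All its targets equal $c(y)$ with probability at least $3^{-D}$.

Multiplying the four bounds proves the lemma.
\end{proof}

\subsection{Choosing the values}
We can now build an instance whose values are fixed before the first query.

\begin{theorem}
\label{thm:tradeoff}
For every $t<3$, every algorithm $\cA$ with $q=q_n^{\cA,\adpt}<\infty$, and all integers $D\ge1$ and $M\ge\max\{D,2\}$,
\[
 \cE_n^{\cA,\adpt}(t)\ \ge\ \frac{12^{-D}}{108M^3}
 \left(\frac13-\frac{2q}{nD}-\frac{4Dq}{nM}-\frac{3DM}{n}\right).
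\]
\end{theorem}
\begin{proof}
Draw $s,b,m,a$ and all the fresh coins of $\cC_1$. Independently, draw a uniform item $i^*$ and a uniform pair $(c_0,a_0)\in\ZZ_3^2$. Set $x_{i^*}=3$, and for $v\ne i^*$ set
\[
 x_v=\begin{cases}
 2&\text{if } b(v)=1,\ a(v)=c_0,\text{ and } c(v)\ne a_0,\\
 0&\text{if } m(v)=1,\ c(v)=c_0,\text{ and } a(v)=a_0,\\
 1&\text{otherwise.}
 \end{cases}
\]
The first two cases are disjoint, because together they would give $c(v)=c_0=a(v)=a_0$. Let $\cC$ be the comparator that follows $\cC_1$ until $\cC_1$ is about to give an illegal answer, and answers truthfully from then on. For every outcome of these random choices, $\cC$ is a legal adaptive comparator for a fixed list of values.

Consider the complete run of $\cA$ against $\cC_1$. It is independent of $(i^*,c_0,a_0)$. Let $F$ be the event that, in this run,
\[
 i^*\text{ is a witness},\qquad G_{i^*}\text{ occurs},\qquad (c_0,a_0)=(c(y),a(y)).
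\]
By Lemmas~\ref{lem:posterior} and~\ref{lem:event},
\begin{equation}
\label{eq:F}
 \Pr(F)\ \ge\ \frac{\EE[W]}{n}\cdot\frac{12^{-D}}{12M^3}\cdot\frac19,
\end{equation}
where $\EE[W]$ is the same as under $\cC_0$.

We claim that on $F$ every answer of $\cC_1$ is legal. An illegal answer must be of one of two kinds.
\begin{itemize}
\item An item $v$ of value $0$ beats an item $z$ of value $2$. Here $b(z)=m(v)=1$, $a(z)=c_0=c(v)$, and $a(v)=a_0\ne c(z)$. This is excluded by Lemma~\ref{lem:forced}.
\item An item of value $0$ or $1$ beats $i^*$. On $F$, each $z\in I_{i^*}$ has $b(z)=1$ and $a(z)=c(y)=c_0$. By Lemma~\ref{lem:witness}, it also has $c(z)\ne a(y)=a_0$. So all these items have value $2$.
\end{itemize}
Thus on $F$ the run against $\cC$ coincides with the run against $\cC_1$. Its output satisfies $y\ne i^*$, $m(y)=1$, and $(c(y),a(y))=(c_0,a_0)$. Hence $x_y=0<x^*-t$, and the algorithm errs. By averaging, $\cE_n^{\cA,\adpt}(t)\ge\Pr(F)$. The theorem follows from~\eqref{eq:F} and Lemma~\ref{lem:witness}.
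\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:race}. For the lower bound, let $\cA$ have error at most $\epsilon$ and expected query complexity $q$. Put $L=\log\frac1\epsilon$ and $\lambda=\min\{L,n^{1/3}\}$. If $\lambda<17$, Lemma~\ref{lem:linear} gives $q\ge n/12\ge n\lambda/816$.

Otherwise let $D=\lfloor\lambda/17\rfloor\ge\lambda/34$ and $M=2D^2$. Suppose that $q\le nD/24$. Then
\[
 \frac{2q}{nD}\le\frac1{12},\qquad \frac{4Dq}{nM}\le\frac1{12},\qquad \frac{3DM}{n}\le\frac6{17^3}<\frac1{12}.
\]
Theorem~\ref{thm:tradeoff} gives
\[
 \epsilon\ \ge\ \frac1{10368\,D^6\,12^D}\ >\ 2^{-17D}\ \ge\ 2^{-\lambda}\ \ge\ \epsilon,
\]
a contradiction. The strict inequality holds at $D=1$ because $124416<2^{17}$. It persists because increasing $D$ by one multiplies $D^612^D$ by at most $768$. Hence $q>nD/24\ge n\lambda/816$.

Finally, suppose that $L\to\infty$ and $L=o(n^{1/3})$. Fix an integer $k\ge2$, and take
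\[
 D=\left\lfloor\frac{(1-1/k)L}{\log12}\right\rfloor,\qquad M=kD^2 .
\]
Then $108M^312^D\epsilon\le108k^3D^62^{-L/k}\to0$ and $DM/n\to0$. Theorem~\ref{thm:tradeoff} now gives
\[
 \left(2+\frac4k\right)\frac{q}{nD}\ \ge\ \frac13-o(1).
\]
Since $k$ is arbitrary, $\liminf q/(nL)\ge1/(6\log12)>1/22$.
\end{proof}

Two questions remain beyond the reach of these arguments.

\begin{openq}
For $\epsilon<2^{-n^{1/3}}$, is $q_n^*(2,\epsilon)=\Theta\big(\min\{n\log\frac1\epsilon,\,K(n)\}\big)$?
\end{openq}

\begin{openq}
For $t\ge3$, what is the optimal dependence of $q_n^*(t,\epsilon)$ on $\epsilon$?
\end{openq}

\end{document}
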